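\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\db}{\overline\partial_M}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\centerline{\LARGE On the Hartogs problem for the $\db$ operator}
\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the Hartogs extension theorem on smooth, locally embeddable CR manifolds of any codimension whose Levi forms may degenerate. It holds locally when the CR dimension is at least two and no Levi form is definite, and globally on weakly $2$-pseudoconcave closed submanifolds of Stein manifolds. Examples show that these conditions on the Levi form are sharp.
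\end{abstract}

{\small\noindent{\bf Key words:} Hartogs phenomenon, Cauchy problem for $\db$, weakly pseudoconcave CR manifold\\
{\bf Mathematics Subject Classification:} 32V25, 32W10, 32F10}

\section{Introduction}

We take up a basic question about CR functions: when such a function is given outside a compact set, can the hole be filled? Let $M$ be a $\mathcal C^\infty$ CR manifold of CR dimension $n$ and CR codimension $k$, with Levi distribution $HM\subset TM$. We always assume that $M$ is locally CR isomorphic to a generic submanifold of $\C^{n+k}$. A real covector $\xi$ annihilating $H_xM$ defines the Levi form $L\mapsto\xi(i[L,\ol L])$ on $T^{0,1}_xM$. One calls $M$ {\it $q$-pseudoconcave} if this form has at least $q$ negative eigenvalues for every $\xi\neq0$, and {\it weakly $q$-pseudoconcave} if it has at least $q$ eigenvalues $\leq0$ for every $\xi$. Thus weak $1$-pseudoconcavity says that no Levi form is definite.

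By a current we mean a tangential form with distribution coefficients. Locally a $(p,q)$-form is a system of $(0,q)$-forms, on which $\db$ acts componentwise, so local assertions need only be proved for $p=0$. Since the work of Ehrenpreis \cite{E}, the extension problem on an open set $V$ has been tied to the group
$$H^{p,1}_c(V)=\frac{\mathrm{Ker}\lbrace\db:\mathcal C^\infty_{0(p,1)}(V)\to\mathcal C^\infty_{0(p,2)}(V)\rbrace}{\mathrm{Im}\lbrace\db:\mathcal C^\infty_{0(p,0)}(V)\to\mathcal C^\infty_{0(p,1)}(V)\rbrace}.$$
Its vanishing is a special case of a Cauchy problem. Let $r,g$ be real functions on $M$, and put $D=\lbrace r\leq0,\ g>0\rbrace$. Given a $\db$-closed $(p,1)$-current $f$ on $\lbrace g>0\rbrace$ with support in $D$, one looks for $u$ with
\begin{equation}\label{cauchy}
\left\{\begin{array}{ll}
\db u=f&\text{in }\lbrace g>0\rbrace,\\
u=0&\text{in }\lbrace g>0\rbrace\setminus D.
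\end{array}\right.
\end{equation}
The Cauchy data on $\lbrace r=0\rbrace$ are zero, and nothing is prescribed on the base $\lbrace g=0\rbrace$. Compact supports correspond to $g\equiv1$.

The earlier results closest to ours are these.
\begin{enumerate}
\item[(i)] Small holes can be filled if $M$ is $1$-pseudoconcave (Henkin \cite{H}).
\item[(ii)] Holes of any size can be filled if $M$ is a $2$-pseudoconcave closed generic submanifold of a Stein manifold (Laurent-Thi\'ebaut \cite{LT}). For hypersurfaces of constant signature see \cite{B}.
\item[(iii)] Henkin and Michel \cite{HM} found that the right conditions for the local phenomenon are $n\geq2$ and weak $1$-pseudoconcavity, in three situations: real analytic CR functions on real analytic manifolds, quadrics, and manifolds foliated by complex curves.
\item[(iv)] Porten \cite{P} removed the analyticity assumption for hypersurfaces, and obtained global results for hypersurfaces which are graphs, even of class $\mathcal C^2$.
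\end{enumerate}
For general smooth manifolds of higher codimension with degenerate Levi forms, both the local and the global question have, to our knowledge, remained open. Nacinovich and Porten \cite{NP} expressed the expectation that phenomena peculiar to several complex variables persist under suitable weak $2$-pseudoconcavity conditions.

Here we answer both questions, in any codimension and with no assumption of analyticity, minimality or constant rank. Theorem \ref{local} is the local result. Theorem \ref{global} solves (\ref{cauchy}), without shrinking, on weakly $2$-pseudoconcave manifolds. Corollary \ref{hartogs} is the resulting extension theorem, for CR distributions and for CR functions of class $\mathcal C^l$, $0\leq l\leq\infty$. We do not treat manifolds which fail to be locally embeddable.

The plan comes from Brinkschulte and Hill \cite{BH}, who studied the Cauchy problem for $\ol\pa$ on pseudoconvex caps with a pluriharmonic base. One cuts off, removes the error by solving an equation with prescribed support, makes a bump, and patches the partial solutions. We carry this out on $M$ itself. The $L^2$ theory behind \cite{BH} is not available here. In its place we use a Gaussian transform of the kind introduced by Baouendi and Treves \cite{BT}, which turns $\db$ into the $\ol\pa$ operator of $\C^n$. The resulting approximate solutions are a priori exponentially large, and the point is that the maximum principle bounds them. A second difficulty is that level sets in $M$ have characteristic points. Lemma \ref{tilt} shows how to avoid these.

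\section{The main results}

From now on $n\geq2$. A closed subset $E$ of an open set $\Omega\subset M$ is called {\it invariant} if it contains every integral curve in $\Omega$ of a section of $HM$ which meets it. The {\it CR orbits} of $\Omega$ are the classes of points that can be joined by chains of such curves. We use two standard facts.
\begin{enumerate}
\item[(F1)] The support of a CR distribution is invariant \cite[Section II.3]{T}.
\item[(F2)] A smooth CR function on a generic submanifold locally has a smooth extension whose $\ol\pa$ vanishes to infinite order along the submanifold \cite{Bg}.
\end{enumerate}
A smooth real function on $M$ is {\it psh} ({\it strictly psh}) if locally it has an extension to $\C^{n+k}$ whose complex Hessian is positive semidefinite (definite) at the points of $M$. By (F2) this does not depend on the embedding. For the same reason, if $M$ is a CR submanifold of a complex manifold, then smooth strictly plurisubharmonic functions restrict to strictly psh functions. Strictly psh functions remain so under compactly supported perturbations which are small in $\mathcal C^2$.

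Near a point $x_0$ take holomorphic coordinates $Z=(z,w)\in\C^n\times\C^k$, centered at $x_0$, with $T_{x_0}M=\lbrace\im w=0\rbrace$. Then $M$ is a graph $\im w=\phi(z,s)$, where $s=\re w$. We use $x=(z,s)$ as coordinates on $M$, and write
$$w(x)=s+i\phi(x),\qquad Q_a=\lbrace |z|<a,\ |s|<a\rbrace.$$
After a large dilation and a cut-off, we may assume that $\phi\in\mathcal C^\infty_0(\C^n\times\R^k)$, that $\Vert d\phi\Vert\leq1/10$ everywhere, and that the graph represents $M$ near $\ol Q_4$. We call this a {\it chart} at $x_0$.

\begin{theorem}\label{local}
Let $M$ be weakly $1$-pseudoconcave, and let $V=M\cap\lbrace|Z|<\rho\rbrace$, $\rho\leq1$, be a ball in a chart. Then every $\db$-closed $(p,1)$-current $f$ with compact support in $V$ equals $\db u$ for a unique $u$ with compact support in $V$. If $f$ is smooth, so is $u$. In particular $H^{p,1}_c(V)=0$ for all $p$.
\end{theorem}

The proof needs four lemmas, which we state so that they also serve for the global theorem.

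Let $N_j,L_j,W_\nu$ be the frame dual to $dz_j,d\ol z_j,dw_\nu$. These vector fields commute, and they are skew-symmetric with respect to the complex density $d\mu=\det(\pa w/\pa s)\,dx$, which is a constant multiple of $dz\wedge d\ol z\wedge dw$. The $L_j$ span $T^{0,1}M$, and $\db u=\sum L_ju\,d\ol z_j$.

For $a\in\C^n$ put $L_a=\sum a_jL_j$. The real vector $\Lambda(a)=i[L_a,\ol L_a](x)$ annihilates $z$, so it belongs to the space $\R^k$ spanned by the $\pa/\pa s_\nu$. The Levi forms at $x$ are the forms $\xi\cdot\Lambda$, $\xi\in\R^k$. Suppose that none of them is definite on a subspace $\Pi\subset\C^n$. We may take $\Pi=\C^n$ if $M$ is weakly $1$-pseudoconcave, and {\it any hyperplane} $\Pi$ if $M$ is weakly $2$-pseudoconcave. Then $0$ lies in the convex hull of the image under $\Lambda$ of the unit sphere of $\Pi$. So there are finitely many $a^\alpha\in\Pi$ with $\sum|a^\alpha|^2=1$ and $\sum\Lambda(a^\alpha)=0$. Writing $L_{a^\alpha}=X_\alpha+iY_\alpha$, we obtain
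\begin{equation}\label{delta}
\Delta:=\sum_\alpha\ol L_{a^\alpha}L_{a^\alpha}=\sum_\alpha(X_\alpha^2+Y_\alpha^2)\qquad\text{at the point }x.
\end{equation}
Operators of this kind are a familiar source of maximum principles, see \cite{HN,BW}. We use $\Delta$ at one point at a time, so its dependence on $x$ is irrelevant. Being real, it annihilates both $Z$ and $\ol Z$. By the chain rule, $\Delta\psi(x)$ is therefore the sum of the values of the complex Hessian of an extension of $\psi$ on the vectors $\ol L_{a^\alpha}$. Hence
\begin{equation}\label{pos}
\Delta|z|^2=1,\qquad\Delta\psi(x)>0\quad\text{for every strictly psh }\psi.
\end{equation}

The first lemma gives uniqueness. It is in the spirit of the maximum sets of \cite{S}.

\begin{lemma}\label{unique}
Let $\Omega\subset M$ be an open set carrying a strictly psh function $\psi$, and let $\varphi_1,\varphi_2$ be psh on $\Omega$. Assume that $M$ is weakly $2$-pseudoconcave, or that $M$ is weakly $1$-pseudoconcave and $\varphi_1=\varphi_2$. Then every closed invariant subset $E$ of $\lbrace\varphi_1>0,\ \varphi_2>0\rbrace$ which is relatively compact in $\Omega$ is empty.
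\end{lemma}

{\it Proof.} Suppose $E\neq\emptyset$, and add $\eta(\psi-\max_{\ol E}\psi)$ to both functions, with $\eta>0$ small. They become strictly psh, and $\min(\varphi_1,\varphi_2)$ has a positive maximum on $\ol E$, attained at a point $x\in E$. We argue near $x$. If $\varphi_1(x)\neq\varphi_2(x)$, we replace the larger function by the smaller. So we may assume $\varphi_1(x)=\varphi_2(x)$. Put $\varphi^\theta=\theta\varphi_1+(1-\theta)\varphi_2$ for $0\leq\theta\leq1$.

Let $\ell_i$ be the restriction of $d\varphi_i$ to $H_xM$. By invariance of $E$, the image of $(\ell_1,\ell_2)$ misses the open positive quadrant of $\R^2$. Hence $d\varphi^\theta$ vanishes on $H_xM$ for some $\theta$. Note that whenever $d\varphi$ vanishes on $H_xM$, the number $X^2\varphi(x)$, for a section $X$ of $HM$, is a quadratic form in $X(x)$.

Suppose first that $\ell_1=\ell_2$, so that both vanish. By invariance, the image of $X\mapsto(X^2\varphi_1(x),X^2\varphi_2(x))$ misses the open positive quadrant. The joint image of two real quadratic forms is a convex cone \cite{D}. Hence, for a suitable $\theta$, we have $X^2\varphi^\theta(x)\leq0$ for all $X$. With $\Pi=\C^n$, this contradicts (\ref{delta}) and (\ref{pos}).

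Suppose now that $\ell_1\neq\ell_2$. Every vector in the kernel of $\ell_1-\ell_2$ extends to a local section $X$ of $HM$ with $X(\varphi_1-\varphi_2)=0$. On the integral curve of $X$ through $x$ we have $\varphi^\theta=\min(\varphi_1,\varphi_2)$, so $X^2\varphi^\theta(x)\leq0$. This again contradicts (\ref{delta}) and (\ref{pos}), now for the hyperplane $\Pi=\lbrace a\mid L_a(\varphi_1-\varphi_2)(x)=0\rbrace$.\qed

We shall treat two cases together:
\begin{enumerate}
\item[(I)] $M$ is weakly $1$-pseudoconcave and $\eps=\infty$;
\item[(II)] $M$ is weakly $2$-pseudoconcave and $0<\eps<\infty$.
\end{enumerate}
Let $\Gamma\subset B$ be compact subsets of $Q_4$. We call $\Gamma$ a {\it rim} of $B$ if each point of $B\setminus\Gamma$ is an interior point of $B$ in case (I), or is interior to $B$ relative to its slice $\lbrace z_1=\mathrm{const}\rbrace$ in case (II). Put
$$G_\eps=Q_4\cap\lbrace\re z_1>-\eps\rbrace,\qquad B_\eps=\ol Q_3\cap\lbrace\re z_1\geq-\eps\rbrace.$$
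In both cases $B_\eps\cap\pa Q_3$ is a rim of $B_\eps$.

\begin{lemma}\label{max}
If $\Gamma$ is a rim of $B$ and $u$ is smooth near $B$, then
$$\max_B|u|\leq\max_\Gamma|u|+16n\,b,\qquad\text{where }b=\max_{i,j}\max_B|\ol L_jL_iu|.$$
\end{lemma}

{\it Proof.} Let $|\lambda|=1$ and $\eta>nb$. Suppose that $\Psi=\re(\lambda u)+\eta|z|^2$ attains its maximum over $B$ at a point $x\notin\Gamma$. Form $\Delta$ at $x$, with $\Pi=\C^n$ in case (I) and $\Pi=\lbrace a_1=0\rbrace$ in case (II). In the latter case the fields $X_\alpha,Y_\alpha$ are tangent to the slices. Thus $\Delta\Psi(x)\leq0$ in both cases. But $\Delta$ is real and $|\Delta u|\leq nb$, so $\Delta\Psi(x)\geq\eta-nb>0$. The maximum is therefore attained on $\Gamma$. Since $|z|^2\leq16$, the lemma follows.\qed

Next we introduce the regularization. Let $\theta\in\mathcal C^\infty_0(\C^n)$ be supported in the unit ball. For $0<t<1$ and $\omega\in\C^k$ put
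$$\theta_t(z)=t^{-2n}\theta(z/t),\qquad\gamma_t(\omega)=\pi^{-k/2}t^{-k}e^{-\omega^2/t^2},\qquad\omega^2=\sum\omega_\nu^2.$$
For a compactly supported distribution $v$ on $\C^n\times\R^k$ define
$$H^\theta_tv(z,\omega)=\int\theta_t(z-z')\,\gamma_t(\omega-w(x'))\,v(x')\,d\mu(x'),\qquad T_t^\theta v(x)=H_t^\theta v(z,w(x)).$$
The function $H_t^\theta v$ is smooth, and entire in $\omega$. Integration by parts shows that $H_t^\theta$ carries $N_j,L_j,W_\nu$ into $\pa/\pa z_j,\pa/\pa\ol z_j,\pa/\pa\omega_\nu$. The substitution $\omega=w(x)$, applied to any smooth function holomorphic in $\omega$, carries them back. So $T_t^\theta$ commutes with $N_j,L_j,W_\nu$.

\begin{lemma}\label{reg}
As $t\to0$, $T_t^\theta v$ converges to $(\int\theta)\,v$ as a distribution, and locally in $\mathcal C^l$ on every open set where $v$ is of class $\mathcal C^l$. On compact sets, each derivative of $T_t^\theta v$ is bounded by a power of $1/t$.
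\end{lemma}

{\it Proof.} The kernel vanishes unless $|z-z'|\leq t$, and in that case
$$\re(w(x)-w(x'))^2\geq\tfrac{99}{100}|s-s'|^2-\tfrac1{100}t^2.$$
This gives the last assertion. It also shows that $T_t^\theta v\to0$ in $\mathcal C^\infty$ outside the support of $v$.

For continuous $v$, substitute $x'=x+ty$ and use dominated convergence, together with the identity
$$\int_{\R^k}e^{-(Ay+c)^2}\det A\;dy=\pi^{k/2},\qquad A=\pa w/\pa s,\quad c\in\C^k.$$
This gives locally uniform convergence. Convergence of derivatives follows by commuting with $N_j,L_j,W_\nu$. Finally, the transpose of $T_t^\theta$ with respect to $d\mu$ is the same operator formed with $\theta(-z)$. This gives the convergence for distributions.\qed

From now on $\theta$ is radial with $\int\theta=1$, and we omit it from the notation.

\begin{lemma}\label{box}
In both cases {\rm(I)} and {\rm(II)} the following holds.
\begin{enumerate}
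\item[(a)] Let $f$ be a $\db$-closed $(0,1)$-current on $G_{3\eps}$ which vanishes outside $\ol Q_1$. Then there is a distribution $u$ on $G_\eps$, vanishing outside $\ol Q_2$, with $\db u=f$.
\item[(b)] Let $\Gamma$ be a rim of $B$, and let $u$ be a distribution near $B$ such that $\db u$ is smooth. If $u$ is of class $\mathcal C^l$ near $\Gamma$, then it is of class $\mathcal C^l$ in the interior of $B$.
\end{enumerate}
\end{lemma}

{\it Proof.} (a) Write $f=\sum f_j\,d\ol z_j$. In case (II) we multiply $f$ by a cut-off function of $\re z_1$. We may thus assume that $f$ has compact support in $\ol Q_1$, and that $L_if_j=L_jf_i$ for $\re z_1>-5\eps/2$. Let $t<\min(1,\eps/2)$. On the half-space $\re z_1>-2\eps$, the form $\sum H_tf_j\,d\ol z_j$ is $\ol\pa$-closed for each $\omega$, and it vanishes for $|z|>1+t$. Define
$$U_t(z,\omega)=\frac1\pi\int_\C\frac{H_tf_2(z_1,\zeta,z_3,\ldots,z_n,\omega)}{z_2-\zeta}\,dA(\zeta),\qquad u_t(x)=U_t(z,w(x)).$$
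Then $U_t$ is entire in $\omega$, and $\pa U_t/\pa\ol z_j=H_tf_j$ on the half-space for all $j$. So $U_t$ is holomorphic on the connected set $\lbrace\re z_1>-2\eps,\ |z|>1+t\rbrace$. It vanishes for $\re z_1>1+t$, hence on that whole set. Moreover
\begin{equation}\label{approx}
L_ju_t=T_tf_j\quad\text{on }G_{2\eps}.
\end{equation}

We claim that $u_t\to0$ uniformly on $G_{2\eps}\setminus Q_2$. Where $|z|\geq2$ we have $u_t=0$. If $x\in Q_4$, $|s|\geq2$ and $x'\in\ol Q_1$, then
$$\re(w(x)-w(x'))^2\geq1-\tfrac1{100}|x-x'|^2\geq\tfrac12.$$
Hence $H_tf_2(\,\cdot\,,w(x))=O(e^{-1/(4t^2)})$ uniformly on $\C^n$, and the claim follows. By (\ref{approx}) and Lemmas \ref{max} and \ref{reg}, there is now an integer $m\geq0$ with
\begin{equation}\label{temp}
\max_{B_\eps}|u_t|=O(t^{-m}).
\end{equation}

To deduce convergence we use a heat equation, much as in the usual proof that solutions of tempered growth have boundary values. Put $\theta^j=\ol z_j\theta$. Since $\theta$ is radial, direct differentiation gives
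$$\frac{\pa\theta_t}{\pa t}=-2\sum_j\frac{\pa\theta_t^j}{\pa\ol z_j},\qquad\frac{\pa\gamma_t}{\pa t}=\frac t2\sum_\nu\frac{\pa^2\gamma_t}{\pa\omega_\nu^2}.$$
On the half-space we also have $\pa H_t^{\theta^j}f_2/\pa\ol z_j=\pa H_t^{\theta^j}f_j/\pa\ol z_2$, because $f$ is closed. The Cauchy transform inverts $\pa/\pa\ol z_2$ on compactly supported functions. Differentiating the definition of $U_t$, we therefore find
\begin{equation}\label{heat}
\frac{\pa u_t}{\pa t}=\frac t2\sum_\nu W_\nu^2u_t-2\sum_jT_t^{\theta^j}f_j\quad\text{on }G_{2\eps}.
\end{equation}
By Lemma \ref{reg}, the last sum stays bounded when paired with a test function.

Suppose that $\langle u_t,\chi\rangle=O(t^{-m})$ for every test function $\chi$ in the interior of $B_\eps$, with $m\geq1$. By (\ref{heat}), the $t$-derivative of $\langle u_t,\chi\rangle$ is $O(t^{1-m})$. Hence $\langle u_t,\chi\rangle=O(t^{1-m})$ for every $\chi$. Starting from (\ref{temp}), we reach $m=0$ after finitely many steps. Then (\ref{heat}) shows that the derivative is bounded, so $\langle u_t,\chi\rangle$ has a limit as $t\to0$. Thus $u_t$ converges in the interior of $B_\eps$ to a distribution $u$. It vanishes outside $\ol Q_2$, and $\db u=f$ by (\ref{approx}). We extend it by zero to $G_\eps$.

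(b) After a cut-off outside a neighborhood of $B$, we may assume that $u$ has compact support. Let $P$ be a product of at most $l$ of the fields $N_j,L_j,W_\nu$. By Lemma \ref{reg}, $PT_tu$ converges uniformly on $\Gamma$, and $\ol L_jL_iPT_tu=\ol L_jPT_tL_iu$ converges uniformly on $B$. Lemma \ref{max}, applied to $PT_tu-PT_{t'}u$, shows that $PT_tu$ converges uniformly on $B$. Since these fields span the complexified tangent space, the assertion follows.\qed

{\it Proof of Theorem \ref{local}.} Note that $V\subset Q_1$. Case (I) of Lemma \ref{box} gives a solution $u$ with support in $\ol Q_2$, and $u$ is smooth if $f$ is. Choose $\rho'<\rho$ such that $|Z|\leq\rho'$ on the support of $f$. By (F1) and Lemma \ref{unique}, with $\varphi_1=\varphi_2=|Z|^2-\rho'^2$, the same inequality holds on the support of $u$. Uniqueness follows from Lemma \ref{unique} with $\varphi_1=\varphi_2=1$.\qed

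With one more eigenvalue under control, we can drop every restriction on the size of the support.

\begin{theorem}\label{global}
Let $M$ be weakly $2$-pseudoconcave and carry a strictly psh function. Let $r,g$ be psh functions such that $D=\lbrace r\leq0,\ g>0\rbrace$ is relatively compact in $M$. Then the Cauchy problem {\rm(\ref{cauchy})} has a unique solution $u$ for every $\db$-closed $(p,1)$-current $f$ on $\lbrace g>0\rbrace$ with support in $D$. If $f$ is smooth, so is $u$.

In particular, if $M$ has a strictly psh exhaustion function, for instance if it is a closed CR submanifold of a Stein manifold, then $H^{p,1}_c(M)=0$ for all $p$.
\end{theorem}

No regularity of the boundary of $D$ is assumed. In the next two lemmas $M$ is weakly $2$-pseudoconcave. The first moves a solution across a noncharacteristic point of a level set.

\begin{lemma}\label{cross}
Let $\varphi$ be strictly psh near $x_0$, with $\varphi(x_0)=0$ and $\db\varphi(x_0)\neq0$. Let $f$ be a $\db$-closed $(p,1)$-current near $x_0$.
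\begin{enumerate}
\item[(a)] If $\db u=f$ on the part of a neighborhood of $x_0$ where $\varphi>0$, then there is a solution on a smaller neighborhood $U$ of $x_0$ which equals $u$ on $U\cap\lbrace\varphi>0\rbrace$.
\item[(b)] If $f$ is smooth, $\db u=f$ near $x_0$, and $u$ is of class $\mathcal C^l$ where $\varphi>0$, then $u$ is of class $\mathcal C^l$ near $x_0$.
\end{enumerate}
\end{lemma}

{\it Proof.} Take an extension of $\varphi$ with positive definite complex Hessian at $x_0$. The differential of its Levi polynomial does not vanish on $H_{x_0}M$, so this polynomial can be used as the coordinate $z_1$. By Taylor's formula we obtain an arbitrarily small chart, and $c>0$, such that $\re z_1\leq-c|x|^2$ on $Q_4\cap\lbrace\varphi\leq0\rbrace$. With $\eps=c/12$ this gives
$$G_{3\eps}\cap\lbrace\varphi\leq0\rbrace\subset\lbrace|x|\leq1/2\rbrace.$$
Thus $\varphi>0$ on the rim $B_\eps\cap\pa Q_3$, and (b) follows from Lemma \ref{box}(b).

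For (a), let $\chi$ be smooth, equal to $0$ near $\lbrace|x|\leq1/2\rbrace$ and to $1$ outside $Q_1$. Then $f-\db(\chi u)$ is a closed current on $G_{3\eps}$ which vanishes outside $\ol Q_1$. By Lemma \ref{box}(a) it equals $\db v$ on $G_\eps$, with $v=0$ outside $\ol Q_2$. So $\tilde u=\chi u+v$ is a solution on $U=G_\eps$. The difference $\tilde u-u$ is CR on $G_\eps\cap\lbrace\varphi>0\rbrace$, and its support lies in $\ol Q_2$. It vanishes by (F1) and Lemma \ref{unique}, applied in $Q_4$ to the functions $\varphi$ and $\re z_1+\eps$.\qed

The second lemma provides the noncharacteristic points. Its proof is modeled on Bony's argument for invariant sets \cite{Bo}.

\begin{lemma}\label{tilt}
Let $K$ be a closed subset of an open set $\Omega\subset M$, and let $\psi$ be strictly psh on $\Omega$. Assume that $\psi$ is positive somewhere on $K$, and that $K\cap\lbrace\psi\geq a\rbrace$ is compact for every $a>0$. Then there are a strictly psh function $\psi'$, equal to $\psi$ outside a compact subset of $\Omega$, and a point $x_1\in K$, such that
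$$\psi'(x_1)=\max_K\psi'>0,\qquad\db\psi'(x_1)\neq0.$$
\end{lemma}

{\it Proof.} Suppose not, and let $x_0$ be a point where $\psi|_K$ is maximal. Let $X$ be a section of $HM$ with compact support in $\Omega$, let $\Phi_\tau$ be its flow, and put $\psi_\tau=\psi\circ\Phi_\tau$. For small $|\tau|$ this function is strictly psh, equals $\psi$ off the support of $X$, and attains on $K$ a positive maximum $m(\tau)$, at some point $x_\tau$.

By our supposition $X\psi_\tau(x_\tau)=0$. Since $\pa\psi_\tau/\pa\tau=X\psi_\tau$, we get
$$m(\tau')\geq\psi_{\tau'}(x_\tau)\geq m(\tau)-C(\tau'-\tau)^2,$$
with $C$ independent of $\tau$ and $\tau'$. Exchanging $\tau$ and $\tau'$, we see that $m$ is constant near $0$. Hence $\psi(\Phi_\tau(x_0))\leq m(\tau)=\psi(x_0)$, and so $X^2\psi(x_0)\leq0$. As $X$ was arbitrary, this contradicts (\ref{delta}) and (\ref{pos}).\qed

{\it Proof of Theorem \ref{global}.} Uniqueness follows from (F1) and Lemma \ref{unique}, with $\varphi_1=\varphi_2=g$.

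For existence we work in $G=\lbrace g>0\rbrace$. By a {\it partial solution} we mean a pair $(\varphi,u_\varphi)$ with the following properties: $\varphi$ is strictly psh on $G$, the set $D\cap\lbrace\varphi\geq0\rbrace$ is compact, and $u_\varphi$ is a solution of $\db u_\varphi=f$ on $\lbrace\varphi>0\rbrace$ with support in $D$. By (F1) and Lemma \ref{unique}, any two partial solutions agree on the intersection of their domains. Together with the zero solution on $G\setminus D$, they therefore define a solution $u$ on an open set $G\setminus K$, where $K\subset D$. We must show that $K$ is empty.

Suppose it is not. Let $\psi_0$ be strictly psh on $M$, and put $\psi=g+\eta(\psi_0-\max_{\ol D}\psi_0)$, with $\eta>0$ so small that $\psi$ is positive somewhere on $K$. The sets $D\cap\lbrace\psi\geq a\rbrace$, $a>0$, are compact. Take $\psi'$ and $x_1$ from Lemma \ref{tilt}, with $\Omega=G$, and put $\varphi=\psi'-\psi'(x_1)$. Then $D\cap\lbrace\varphi\geq0\rbrace$ is compact, and $u$ is defined on $\lbrace\varphi>0\rbrace$. By Lemma \ref{cross}(a), the restriction of $u$ to this set extends to a solution $u'$ on $\lbrace\varphi>0\rbrace\cup U$, where $U\subset G$ is a neighborhood of $x_1$.

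Now we make a bump. Choose $\beta\in\mathcal C^\infty_0(U)$ with $\beta(x_1)>0$, so small in $\mathcal C^2$ that $\varphi'=\varphi+\beta$ is strictly psh. Then $D\cap\lbrace\varphi'\geq0\rbrace$ is compact, and $u'$ is defined on $\lbrace\varphi'>0\rbrace$. On $\lbrace r>0,\ \varphi'>0\rbrace$ the current $u'$ is CR, and its support lies in that of $\beta$. So it vanishes there, by (F1) and Lemma \ref{unique}. Thus $(\varphi',u')$ is a partial solution whose domain contains $x_1$. This contradicts $x_1\in K$.

Finally let $f$ be smooth, and let $K\subset D$ now denote the singular support of $u$. If $K\neq\emptyset$, choose $\varphi$ and $x_1\in K$ as above. Lemma \ref{cross}(b) shows that $u$ is smooth near $x_1$, which is absurd.

For the last assertion of the theorem take $g\equiv1$, and let $r$ be the exhaustion function minus a large constant.\qed

We can now fill holes.

\begin{corollary}\label{hartogs}
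Assume one of the following.
\begin{enumerate}
\item $M$ is weakly $1$-pseudoconcave, and $V$ is a ball as in Theorem \ref{local}.
\item $V=M$ is weakly $2$-pseudoconcave and has a strictly psh exhaustion function.
\end{enumerate}
Let $K\subset U\subset V$, with $K$ compact and $U$ open, and suppose that no CR orbit of $V\setminus K$ is relatively compact in $V$. Then every CR distribution $h$ on $U\setminus K$ has a unique CR extension to $U$. If $h$ is of class $\mathcal C^l$, $0\leq l\leq\infty$, so is the extension.
\end{corollary}

{\it Proof.} Take $\chi\in\mathcal C^\infty_0(U)$ equal to $1$ near $K$. By Theorem \ref{local} or \ref{global}, there is a distribution $u$ with compact support in $V$ such that $\db u=-h\,\db\chi$. Then $\tilde h=(1-\chi)h-u$ is CR on $U$. The distribution $u+\chi h$ is CR on $V\setminus K$. Its support is relatively compact in $V$ and is a union of orbits, so it is empty. Hence $\tilde h=h$ on $U\setminus K$. Uniqueness follows from Lemma \ref{unique}.

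Let $h$ be of class $\mathcal C^l$. In the first case, apply Lemma \ref{box}(b) to a compact neighborhood $B\subset U$ of $K$, with $\Gamma=\pa B$. In the second case, the set of points near which $\tilde h$ is not of class $\mathcal C^l$ is compact. It is empty by Lemmas \ref{tilt} and \ref{cross}(b), as in the preceding proof.\qed

The condition on orbits holds whenever $K$ is a sublevel set of $|Z|^2$, respectively of the exhaustion function: apply Lemma \ref{unique} to the closure of an orbit. It also holds if $M$ is everywhere minimal and $V\setminus K$ is connected. Some such condition is needed already on $\C^2\times\R$, where a compact set with connected complement can enclose a bounded part of a leaf.

Since currents are allowed, there is also a version of Bochner type. Let $V$ be oriented, let $\Omega\subset\subset V$ have $\mathcal C^1$ boundary, and let $K=\ol\Omega$ satisfy the condition on orbits. Suppose that $h\in L^1(\pa\Omega)$ and that $\int_{\pa\Omega}h\,\db\beta=0$ for all smooth $(n+k,n-2)$-forms $\beta$. Then $\alpha\mapsto\int_{\pa\Omega}h\,\alpha$ is a closed $(0,1)$-current with compact support. By our theorems and (F1), there is a distribution $u$ supported in $\ol\Omega$ with $\langle u,\db\alpha\rangle=\int_{\pa\Omega}h\,\alpha$ for all smooth $(n+k,n-1)$-forms $\alpha$. So $u$ is CR in $\Omega$, and has boundary values $h$ in this weak sense. We make no claim about continuity up to the boundary.\medskip

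{\it Example.} Let $\Sigma\subset\R^N$ be a properly embedded smooth submanifold of dimension $n\geq2$, and let $M=\Sigma+i\R^N$ be the tube over it. The Levi forms of $M$ are the Hermitian extensions of the second fundamental forms of $\Sigma$. So the first part of Corollary \ref{hartogs} applies to every $\Sigma$ of saddle type, in particular to every minimal submanifold. The second part applies if $\Sigma$ is austere and $n\geq3$. It also applies to the product of any two closed weakly $1$-pseudoconcave submanifolds of Stein manifolds, since the Levi forms of a product are block diagonal. In these examples the codimension is arbitrary, and the Levi forms may change rank or vanish to infinite order.

\section{How not to fill a hole}

Consider the hyperboloid
$$M:\ |z_1|^2+\ldots+|z_n|^2=1+|z_{n+1}|^2$$
in $\C^{n+1}$, $n\geq2$, an example due to Hill and Nacinovich. Its Levi form has signature $(n-1,1)$, so $M$ is minimal and $1$-pseudoconcave. By the first part of Corollary \ref{hartogs}, every small hole with connected complement can be filled. On the other hand $K=M\cap\lbrace z_{n+1}=0\rbrace$ is a sphere, $M\setminus K$ is connected, and the CR function $1/z_{n+1}$ has no continuous extension across $K$. Hence the second part of the corollary is false with $1$ in place of $2$.

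The reason is visible in Lemma \ref{max}. A small hole is surrounded on all sides, and the maximum principle on $M$ suffices. A large hole has to be removed one cap at a time. There is no control at the base of a cap, so one needs the maximum principle on the slices. The slices $z_{n+1}=\mathrm{const}$ of the hyperboloid are spheres, on which it fails.

The same mechanism shows that the Levi conditions in both theorems are necessary. Near any point, in suitable holomorphic coordinates \cite{Bg}, $M$ is given by
$$\im w=\ell(z)+O(|x|^3).$$
Here $\ell$ is an $\R^k$-valued Hermitian form, and a prescribed nonzero Levi form may be taken to be $\ell_1$.

Suppose first that $M$ is not weakly $1$-pseudoconcave. At a suitable point we may take $\ell_1$ positive definite. The function $F=-iw_1+w^2$ satisfies $\re F=\ell_1(z)+|s|^2+O(|x|^3)$ on $M$, so the origin is an isolated zero. Let $V$ be any sufficiently small neighborhood of the origin, and let $\chi\in\mathcal C^\infty_0(V)$ equal $1$ near $0$. The form
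\begin{equation}\label{bad}
f=F^{-1}\,\db\chi
\end{equation}
is smooth and closed. If $f=\db u$ with $u$ continuous and compactly supported in $V$, then $h=\chi-Fu$ is a CR function with compact support and $h(0)=1$. By (F1), the integral curve of $\im L_1$ through $0$ stays in the support of $h$ for all time. This is impossible, because $\im z_1$ grows linearly along it. Therefore $H^{0,1}_c(V)\neq0$.

Suppose next that $M$ is not weakly $2$-pseudoconcave. At a suitable point we may take $\ell_1$ positive definite on $\lbrace z_1=0\rbrace$, so that $\ell_1(z)\geq c|z|^2-C|z_1|^2$ with $c,C>0$. Put
$$F=z_1-iw_1+(C+c)\,w^2.$$
At the zeros of $F$ on $M$ we have $|z_1|\leq|s|+O(|x|^2)$, and hence
$$\re z_1=-\ell_1(z)-(C+c)|s|^2+O(|x|^3)\leq-c|x|^2+O(|x|^3).$$
Replace $M$ by a small ball $\lbrace|Z|<2\rho\rbrace$, and take $r=|Z|^2-\rho^2$ and $g=\re z_1+\eps$. For small $\eps>0$, the zeros of $F$ in $\lbrace g>0\rbrace$ lie in $\lbrace|Z|<\rho/2\rbrace$. Choose $\chi$ equal to $1$ on this last set, with support in $\lbrace r<0\rbrace$. Then (\ref{bad}) is a smooth closed form on $\lbrace g>0\rbrace$ with support in $D$. A continuous solution $u$ of (\ref{cauchy}) would again give a CR function $h=\chi-Fu$ with $h(0)=1$, now with support in $D$. Since $\re z_1$ is constant along the integral curves of $\im L_1$, we reach the same contradiction.

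We conclude that, for $n\geq2$, every point has arbitrarily small neighborhoods $V$ with $H^{0,1}_c(V)=0$ {\it if and only if $M$ is weakly $1$-pseudoconcave}. Likewise, the Cauchy problem (\ref{cauchy}) is smoothly solvable on all small caps with psh $r$ and $g$ {\it if and only if $M$ is weakly $2$-pseudoconcave}.

\end{document}
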